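# Speed gaps and minimal speeds for monostable equations with non-monotone delayed reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trofimchuk, Pinto and Trofimchuk proved that the wave speeds of $u_t=\Delta u-u+g(u(t-h,x))$ form a half-line when $g$ is increasing, and left the non-monotone case open. We show that the statement is false in general. For every $h>0$ there are smooth unimodal $g$ whose set of speeds has arbitrarily many components and whose wavefronts are not unique. We also prove the existence of the minimal speed, uniqueness and the pushed-front asymptotics for a class of non-monotone $g$, with no sub-tangency assumption and for arbitrary delay.

## 1. Introduction and results

Consider
$$u_t(t,x)=\Delta u(t,x)-u(t,x)+g(u(t-h,x)),\qquad h>0, \tag{1}$$
under the following standing assumption.

**(M)** The function $g:[0,\infty)\to[0,\infty)$ is continuous, $g(u)>u$ on $(0,\kappa)$, and $0<g(u)<u$ on $(\kappa,\infty)$. Moreover $g(u)=pu+O(u^{1+\vartheta})$ as $u\to0$, with $p>1$ and $\vartheta>0$.

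Put $M=\max_{[0,\kappa]}g$. A *semi-wavefront* of speed $c>0$ is a bounded positive solution of
$$\phi''(t)-c\phi'(t)-\phi(t)+g(\phi(t-ch))=0,\qquad \phi(-\infty)=0. \tag{2}$$
It is a *wavefront* if also $\phi(+\infty)=\kappa$. Let $\mathcal C$ be the set of speeds of semi-wavefronts. There is $c_\#>0$ such that $z^2-cz-1+pe^{-chz}$ has positive zeros $\lambda_2\le\lambda_1$ exactly when $c\ge c_\#$. They coincide only for $c=c_\#$.

### Previous results

Under mild smoothness assumptions, the following was known.

* **Monotone $g$.** Here $\mathcal C=[c_*,\infty)$ (Liang–Zhao [2]; Trofimchuk–Pinto–Trofimchuk [1]). For strictly increasing $g$, [1] also proves uniqueness and identifies the decay rate at $-\infty$.
* **Sub-tangential $g$**, meaning $g(u)\le pu$. Here $\mathcal C=[c_\#,\infty)$, see [3]. Uniqueness holds if $g$ has Lipschitz constant $p$ (Aguerrea–Gomez–Trofimchuk [4]), or satisfies the one-sided version of this bound (Solar–Trofimchuk [5]).
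* **Unimodal $g$ and small delay.** Hasík, Kopfová, Nábělková and Trofimchuk [7], building on [6], obtain the conclusions of [1] when $\min_{[0,\kappa]}g'=g'(\kappa)<0$ and $|g'(\kappa)|he^{h+1}\le1$. In this range all waves are monotone. They also treat one piecewise linear family for all $h$.

Whether $\mathcal C$ is always an interval is stated as an open problem in [1], [6] and [7]. The last paper suggests that it could be so for unimodal $g$.

### New results

Our first theorem answers this question in the negative.

**Theorem A.** Let $h>0$, $p>1$ and $n\ge1$. There is $g\in C^\infty$ satisfying (M), with $g'>0$ on $[0,u_M)$ and $g'<0$ on $(u_M,\infty)$ for some $u_M<\kappa$, and there are speeds
$$c_\#<c_1<c_1'<c_2<c_2'<\dots<c_n<c_n'$$
such that:

1. at each speed $c_i$ there are two wavefronts that are not translates of each other;
2. at each speed $c_i'$ there is no semi-wavefront.

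Thus both $\mathcal C$ and the set of wavefront speeds have at least $n$ bounded components. To my knowledge this is also the first example of non-uniqueness for the monostable equation (1).

Our second theorem extends the three theorems of [1] on equation (1) to non-monotone $g$.

**Theorem B.** Assume (M). Suppose that for some $\xi\in(0,\kappa)$, $g$ is nondecreasing on $[0,\xi]$ and $g(u)-pu$ is nonincreasing on $[\xi,M]$. Suppose also that one of the following holds:

* **(a)** $g\ge\xi$ on $[\xi,M]$;
* **(b)** $g$ is nonincreasing on $[\xi,M]$ and $e^{-h}\kappa+(1-e^{-h})g(M)\ge\xi$.

Then:

1. $\mathcal C=[c_*,\infty)$ for some $c_*\ge c_\#$.
2. For each $c\ge c_*$ the semi-wavefront is unique up to translation.
3. After a translation, $\phi(t)=e^{\lambda t}+O(e^{(\lambda+\sigma)t})$ as $t\to-\infty$ for some $\sigma>0$, where $\lambda=\lambda_2$ if $c>c_*$, and $\lambda=\lambda_1$ if $c=c_*>c_\#$.

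The hypotheses of [1] imply (a) and the other assumptions, with $\xi$ close to $\kappa$. The theorem also covers every unimodal $g$ with maximum point $\xi<\kappa$ in these ranges:

* all $h>0$, if $g(g(\xi))\ge\xi$;
* $h\le\ln\dfrac{\kappa-g(M)}{\xi-g(M)}$ otherwise.

In these cases no slope bound is needed, and the waves may be pushed and may oscillate. Theorem A shows that no delay bound independent of $g$ is possible.

Lemmas 1 and 2 below are essentially known and follow the method of Diekmann and Kaper [8], [4]. Lemma 4 combines a sliding argument in the spirit of Berestycki and Nirenberg (compare [1]) with the use of a one-sided Lipschitz bound, an idea from [5]. Conditions like (a) and (b) were used for equations without diffusion by Röst–Wu [9] and Liz–Röst [10].

## 2. A first-order form of the profile equation

Put $\omega=(c+\sqrt{c^2+4})/2$, $a=\omega^{-2}<1$ and $r=ch\omega$. Note that $ar<h$. With $x(t)=\phi(t/\omega)$ and $f(t)=g(x(t-r))$, equation (2) reads $(1+a^{-1}\partial_t)(1-\partial_t)x=f$. For bounded solutions this is equivalent to
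$$x'=x-v,\qquad v=\mu*g(x),\qquad d\mu(s)=ae^{-a(s-r)}1_{s\ge r}\,ds. \tag{3}$$
We have $v'=a(f-v)$ and $x(t)=\int_0^\infty e^{-s}v(t+s)\,ds$. Hence $\sup x\le\max_{[0,\sup x]}g$, which forces $x\le M$. In Sections 2 and 3 we may therefore set $g=g(M)$ on $[M,\infty)$. We always set $g=0$ on $(-\infty,0)$.

In these two sections, $\lambda_2\le\lambda_1$ denote the rescaled roots. They are the positive zeros of the function
$$\chi(z)=z-1+p\hat\mu(z),\qquad \hat\mu(z)=\frac{ae^{-rz}}{a+z},$$
which is strictly convex on $[0,\infty)$.

The speed enters (3) only through $\mu=\mu_c$. If $c>c_0$, then $a<a_0$ and $r>r_0$, and
$$\frac{\hat\mu_c(z)}{\hat\mu_{c_0}(z)}=e^{-(r-r_0)z}\Big[\frac a{a_0}+\Big(1-\frac a{a_0}\Big)\frac a{a+z}\Big].$$
Therefore
$$\mu_c=\nu*\mu_{c_0}\quad\text{for a probability measure $\nu$ on }(0,\infty). \tag{4}$$
In particular $\lambda_1$ is strictly increasing in $c$.

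**Lemma 1.** Let $0<\kappa'<\kappa$.

1. If a bounded $x\ge0$ solves (3) on $\mathbb R$ and $x\le\kappa'$ near $-\infty$, then $x$ decays exponentially at $-\infty$.
2. If a bounded $x>0$ solves (3) for all large $t$, then $x(t)>\kappa'$ for arbitrarily large $t$.

*Proof.* Choose $p'>1$ with $g(u)\ge p'u$ on $[0,\kappa']$, and $R$ with $p''=p'\mu([0,R])>1$.

(1) For $t$ near $-\infty$ and $s<t-R$,
$$p''\int_s^{t-R}x\le\int_s^tv\le\int_s^tx+x(s).$$
So $P(t)=\int_{-\infty}^tx$ is finite and $p''P(t-R)\le P(t)$. Thus $P$ decays exponentially, and $x'\le x$ gives $x\le P$.

(2) The bounded function $W=v/a-x+\int_{t-r}^tg(x)$ satisfies $W'=g(x)-x$. Suppose $x\le\kappa'$ eventually. Then $x$ is integrable and Lipschitz near $+\infty$, so $x\to0$ and $W$ increases to $0$. Hence $v<ax<x$, so $x'>0$ for large $t$. This contradicts $x\to0$. ∎

**Lemma 2.** Let $x$ be a semi-wavefront. Then $c\ge c_\#$, and for some $\lambda\in\{\lambda_1,\lambda_2\}$ and $\sigma>0$,
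$$x(t)=(A_0+A_1t)e^{\lambda t}+O(e^{(\lambda+\sigma)t}),\qquad x'(t)/x(t)\to\lambda\qquad(t\to-\infty).$$
Here $(A_0,A_1)\ne0$, and $A_1=0$ if $c>c_\#$.

If $c>c_\#$ and $g(x(t))=px(t)$ for $t\le t_0$, then $x=Ae^{\lambda_1t}+Be^{\lambda_2t}$ for $t\le t_0+r$, with $B\ge0$.

*Proof.* By Lemma 1, and since $x(t)\ge x(0)e^t$ for $t\le0$, the transform $\hat x(z)=\int_{\mathbb R}e^{-zt}x(t)\,dt$ converges in a maximal strip $0<\Re z<\lambda\le1$. As $x\le P$, we have $x=O(e^{\gamma t})$ for every $\gamma\in(0,\lambda)$.

Put $d=g(x)-px$. Then $\hat d$ is analytic for $0<\Re z<(1+\vartheta)\lambda$ and bounded on closed substrips, and
$$\hat x=-\hat\mu\,\hat d/\chi .$$
The abscissa of convergence of the Laplace transform of a nonnegative function is a singular point (Landau's theorem). So $\lambda$ is a pole and $\chi(\lambda)=0$.

There are no zeros $z=s+i\tau$ of $\chi$ with $\tau\ne0$ and $s\ge\lambda_2$. Indeed, if $s\le\lambda_1$ then $p|\hat\mu(z)|\le1-s<|1-z|$. If $s>\lambda_1$ then $|\Im\chi(z)|\ge|\tau|\chi'(s)>0$.

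Since $\hat\mu/\chi=O(|z|^{-2})$ for $\Re z\ge0$, we may move the inversion contour past $\lambda$, which gives the expansion. Dividing (3) by $x$ and using dominated convergence gives $x'/x\to1-p\hat\mu(\lambda)=\lambda$.

For the last claim take $t_0=0$. Then $\hat d$ is bounded and analytic on each half-plane $\Re z\ge\gamma>0$. For $t\le0$ we close the contour to the right and collect the residues at $\lambda_1$ and $\lambda_2$. The equation extends the formula to $t\le r$, and positivity gives $B\ge0$. ∎

## 3. Proof of Theorem B

**Lemma 3.** Every semi-wavefront can be translated so that
$$x(0)=\xi,\qquad x'>0\text{ and }v'>0\text{ on }(-\infty,0],\qquad x\ge\xi\text{ and }v\ge v(0)\text{ on }[0,\infty).$$

*Proof.* By Lemmas 1 and 2 there is a first time at which $x'=0$ or $x=\xi$. Take it to be $0$. On $(-\infty,r]$ the function $f$ is positive and nondecreasing, with $f(-\infty)=0$. So $v<f$ and $v'>0$ there.

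*Case (a).* Suppose $x<x(0)$ at some positive time. By Lemma 1 there is a later time $T$ with $x(T)>\xi$. Let $t_1$ minimise $x$ on $[0,T]$. Then $v(t_1)=x(t_1)$ and $v'(t_1)=-x''(t_1)\le0$. So $t_1>r$, and $u=x(t_1-r)$ satisfies $g(u)\le x(t_1)\le u$. Hence
$$x(t_1-r)\ge\kappa,\qquad g(x(t_1-r))\le x(t_1)<\xi. \tag{5}$$
This contradicts (a), so $x\ge x(0)$ on $[0,\infty)$. If $x'(0)=0$ then $x''(0)=-v'(0)<0$, which is now impossible. Therefore $x'(0)>0$ and $v(0)<x(0)=\xi$.

If $v<v(0)$ at some positive time, there is $t_2>r$ with $v'(t_2)<0$ and $v(t_2)<\xi$. This means
$$g(x(t_2-r))<v(t_2)<\xi, \tag{6}$$
which again contradicts (a).

*Case (b).* We must exclude (5) and (6), and may assume $\ell:=g(M)<\xi$. The proof of case (a) applies with $\ell$ in place of $\xi$. So $x$ increases until it reaches $\ell$ at a time $t_\ell<0$, and $x\ge\ell$ afterwards. It follows that $S=\{f\ge\ell\}$ is a right half-line.

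The bounded function $y=x+x'/a$ satisfies $y'=y-f$ and $y(t_\ell)>\ell$. On $S$ we have $y(t)=\int_0^\infty e^{-s}f(t+s)\,ds\ge\ell$. Off $S$ we have $y'>y-\ell$. So $y\ge\ell$, that is $x'\ge a(\ell-x)$, on $[t_\ell,\infty)$. In (5) this gives $x(t_1)\ge\ell+(\kappa-\ell)e^{-ar}\ge\xi$, a contradiction.

In (6) we have $x(t_2-r)>\kappa$. Also $v<\kappa$ on $[t_2-r,t_2]$. Indeed, a time at which $v\ge\kappa$ lies in $S$, and then $v'\ge a(\ell-v)$ would give $v(t_2)\ge\xi$. So $x'>x-\kappa>0$ on $[t_2-r,t_2]$. It follows that $f\le\kappa$ and $v<\kappa$ on $[t_2,t_2+r]$. By induction $x'>x-\kappa>0$ at all later times, contradicting boundedness. ∎

Fix $c\ge c_\#$. For a function $z$ define its *defect* $q=z-\mu*g(z)-z'$. Call a continuous $z:\mathbb R\to(0,\infty)$ a *barrier* if:

* $z$ is $C^1$ except for at most one corner in $(-\infty,0)$;
* $z(-\infty)=0$, $z(0)=\xi$, and $z\ge\xi$ on $[0,\infty)$;
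* the one-sided derivatives of $z$ are positive on $(-\infty,0]$;
* $q\ge0$ on $(-\infty,0]$, and $\int_0^tq\ge0$ for all $t\ge0$.

A barrier is *strict* if it is unbounded or $q\not\equiv0$ on $[0,\infty)$. Only an integrated inequality is required for $t\ge0$. This is what allows an oscillating wave to serve as a barrier for higher speeds.

**Lemma 4.** Let $z$ be a barrier and $t_0\le0$. Suppose that $0\le x\le z$ on $(-\infty,t_0)$, that $x(t_0)\ge z(t_0)$, and that $x$ solves (3) on $[t_0,\infty)$. A jump at $t_0$ is allowed.

Then either $x(t_0)\ge\xi$, or $x$ reaches $\xi$ with $x'>0$ from $t_0$ up to and including that time. Translate $x$ so that $0$ is the first time at which $x\ge\xi$. Then $x\le z$ on $(-\infty,0)$, and for $t\ge0$,
$$x(t)-z(t)\ge Q(t)+\lambda_1\int_0^te^{\lambda_1(t-s)}Q(s)\,ds, \tag{7}$$
where
$$Q(t)=\int_0^t(q+\mu*k)\ge0,\qquad k=(g(z)-g(x))1_{(-\infty,0)}\ge0.$$
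In particular, if $x$ is bounded, then $z$ is not strict and $k=0$ almost everywhere.

*Proof.* Put $w=x-z$. Then $w'=w+q+\mu*(g(z)-g(x))$ for $t\geq t_0$.

*Below the level $\xi$.* Suppose $x(t_0)<\xi$. As $\mu$ is supported in $[r,\infty)$, we have $w'\ge w$, and so $w\ge0$, on $[t_0,\min(t_0+r,0)]$. Let $t_1\le0$ be the smaller of $t_0+r$ and the first time at which $x=\xi$.

On $[t_0,t_1]$ write $x(t)=z(\tau(t))$ with $t\le\tau(t)\le0$. For $s\ge r$ we have $x(t-s)\le z(t-s)\le z(\tau(t)-s)$. Therefore
$$x'(t)\ge z(\tau)-(\mu*g(z))(\tau)\ge z'(\tau\pm)>0 .$$
So $\tau(t)-t$ is nondecreasing, and $x(t_1-s)\le z(\tau(t_1)-s)$ for all $s\ge0$. A translate of $x$ thus satisfies the hypotheses with $\tau(t_1)\ge\min(t_0+r,0)$ in place of $t_0$. After finitely many steps we reach $t_0=0$. If $x(t_0)\ge\xi$, a translation to the right does this at once.

*Above the level $\xi$.* Let $U$ solve $U'=U-p\mu*U$ for $t>0$, with $U(0)=1$ and $U=0$ on $(-\infty,0)$. Since $\chi(\lambda_1)=0$, the function $V=e^{-\lambda_1t}U$ satisfies
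$$V'(t)=p\int e^{-\lambda_1s}\big(V(t)-V(t-s)\big)\,d\mu(s).$$
So $V'(0+)>0$ and $V'$ cannot have a first zero. Hence $U'\ge\lambda_1e^{\lambda_1t}$.

Put $w_0=w1_{[0,\infty)}$ and $\psi=(pw-g(x)+g(z))1_{[0,\infty)}$. For $t\ge0$,
$$w'=w-p\mu*w_0+q+\mu*k+\mu*\psi .$$
Variation of constants and an integration by parts give
$$w(t)=R(t)+\int_0^tU'(t-s)R(s)\,ds,\qquad R(t)=w(0)+Q(t)+\int_0^t\mu*\psi .$$
If $w\ge0$ on $[0,T]$, then $x\ge z\ge\xi$ there, so $\psi\ge0$ there. Then $R\ge Q\ge0$, and so $w\ge0$, on $[0,T+r]$. Induction proves (7). If $x$ is bounded, (7) shows that $z$ is bounded and $Q\equiv0$, which gives the last claim. ∎

**Lemma 5.** If there is a strict barrier for the speed $c\ge c_\#$, then $c\in\mathcal C$.

*Proof.* Put $x_n=z$ on $(-\infty,-n)$. On $[-n,\infty)$ let $x_n$ be a fixed point of
$$x\mapsto\int_0^\infty e^{-s}(\mu*g(x))(\cdot+s)\,ds$$
in $C([-n,\infty),[0,M])$. This map is continuous for locally uniform convergence and its image is equi-Lipschitz, so the Schauder–Tychonoff theorem applies. The function $x_n$ is positive and bounded, and solves (3) on $[-n,\infty)$.

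By Lemma 4, $x_n(-n)<z(-n)$, so $x_n(-n)\to0$. By Lemma 1, $x_n$ reaches $\xi$ at a first time $\tau_n$. Since $x_n'\le x_n$, we have $\tau_n+n\to\infty$.

A subsequence of $x_n(\tau_n+\cdot)$ therefore converges locally uniformly to a bounded solution $x\ge0$ on $\mathbb R$, with $x\le x(0)=\xi$ on $(-\infty,0]$. It is positive by the integral formula, and $x(-\infty)=0$ by Lemma 1. ∎

**Proof of part 1.** For large $c$ we have $\hat\mu(1/2)\sup_{u>0}g(u)/u\le1/2$. Then $\xi e^{t/2}$ is a strict barrier, so $\mathcal C\neq\emptyset$.

Let $z$ be a semi-wavefront of speed $c_0$, normalised by Lemma 3, and put $v_0=\mu_{c_0}*g(z)$. By (4), its defect for a speed $c>c_0$ is $q=v_0-\nu*v_0$. Lemma 3 gives $q>0$ on $(-\infty,0]$ and
$$\int_0^tq=\int d\nu(R)\int_{-R}^0\big(v_0(s+t)-v_0(s)\big)\,ds\ge0\qquad(t\ge0).$$
So $z$ is a strict barrier and $c\in\mathcal C$.

Finally let $c\downarrow c_*:=\inf\mathcal C\ge c_\#$. A subsequence of the normalised semi-wavefronts converges to a semi-wavefront, as at the end of Lemma 5. Hence $c_*\in\mathcal C$.

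**Proof of part 2.** Let $x$ and $z$ be normalised semi-wavefronts of the same speed. Let $T_x,T_z:(0,\xi]\to(-\infty,0]$ be their inverse functions.

By Lemma 2, as $u\to0$ each inverse equals $\lambda^{-1}\ln u$ or $\lambda^{-1}(\ln u-\ln|\ln u|)$, up to a constant and $o(1)$. So $T_x-T_z$ has a limit in $[-\infty,\infty]$ at $0$. It therefore attains its minimum or its maximum at a point $u_0\in(0,\xi]$. Exchanging $x$ and $z$ if necessary, assume it is the minimum.

The translate of $x$ that meets $z$ at the level $u_0$ then lies below $z$ at earlier times. Apply Lemma 4 with the barrier $z$. It gives $g(x)=g(z)$ on $(-\infty,0)$ for the normalised profiles. Since $x(0)=z(0)$, equation (3) gives $x=z$ on $(-\infty,r]$, and then on $\mathbb R$ by the method of steps.

**Proof of part 3.** Let $x_*$ be the normalised semi-wavefront of speed $c_*$.

Let $c>c_*$, and suppose the normalised semi-wavefront $x$ has exponent $\lambda_1(c)$. As $\lambda_1(c)>\lambda_1(c_*)$, we have $x<x_*$ near $-\infty$. Lemma 4 applies at the first point where $x=x_*$. This is a contradiction, because $x$ is bounded and $x_*$ is a strict barrier for $c$.

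Now let $c_*>c_\#$, and suppose $x_*$ has exponent $\lambda_2(c_*)$. Fix $\lambda\in(\lambda_2(c_*),\lambda_1(c_*))$, and $p^+>p$ such that $\lambda-1+p^+\hat\mu_c(\lambda)<0$ for $c$ near $c_*$. Choose $t_0<0$ so that $x_*'<\lambda x_*$ on $(-\infty,t_0]$ and $g(u)\le p^+u$ for $0\le u\le x_*(t_0)$.

Define $z_c(t)=x_*(t_0)e^{\lambda(t-t_0)}$ for $t\le t_0$, and continue it as a solution of (3) with speed $c$. Its defect is positive before $t_0$ and zero after.

Apply Lemma 4 to the solution $z_{c_*}$ and the barrier $x_*$. Here $k>0$ near $-\infty$, so $Q(t)>0$ for $t>0$. Hence $z_{c_*}$ reaches $\xi$ with positive derivative throughout, stays strictly above $\xi$ afterwards, and exceeds $M$ at some time $T$.

By the method of steps, $z_c$ depends continuously on $c$ in $C^1[t_0,T]$. So the same properties hold up to time $T$ for $c$ near $c_*$. After $T$ we have $z_c'\ge z_c-M>0$. A translate of $z_c$ is thus an unbounded barrier for some $c\in(c_\#,c_*)$. This contradicts Lemma 5. ∎

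## 4. Proof of Theorem A

Here is the idea. We build a step nonlinearity whose pushed front overshoots $\kappa$ and then has a local minimum, arranged so that this minimum rises with the speed. We then lower $g$ slightly below that level. A profile that dips far enough receives less forcing and can travel more slowly. At a slightly higher speed the dip is too shallow, and the wave disappears.

The notation of this section is independent of Section 3. We take $\kappa=1$ and use the time scale $x(t)=\phi(ct)$. Define $b>0$ by $c^2=b^2/(b+1)$, so that $b$ increases with $c$, and put $a=b/(b+1)$. Equation (2) becomes
$$x'=a(y-x),\qquad y'=b(y-f),\qquad f(t)=g(x(t-h)). \tag{8}$$
The bounded response $x$ to the forcing $f=1_{t>0}$ is
$$\Phi_b(t)=\frac{e^{bt}}{b+2}\quad(t\le0),\qquad \Phi_b(t)=1-\frac{b+1}{b+2}e^{-at}\quad(t\ge0),$$
with $y=\min(1,e^{bt})$. As $b\to\infty$, $\Phi_b\to\Phi_\infty=(1-e^{-t})_+$ uniformly, and $\Phi_b'\to\Phi_\infty'$ uniformly away from $0$. Also $\partial_b\Phi_b=O(b^{-2})$ uniformly in $t$.

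### Step 1. A limit profile

Given $N$, put $K=N+5$ and
$$J_{-1}=L-(N+1)\epsilon,\qquad J_0=\dots=J_N=\epsilon,$$
$$(J_{N+1},\dots,J_K)=(1-L,\ \ell-1,\ 1-\ell,\ L-1,\ 1-L).$$
These numbers sum to $1$. We use levels $0<u_1<\dots<u_N<\underline u<1<\overline u$, and put
$$(u_{N+1},\dots,u_K)=(\underline u,\overline u,\overline u,\underline u,\underline u).$$
For times $t_{-1}=-h<t_0<\dots<t_K$ we always write $s_j=t_j+h$. Define
$$X(t)=\sum_{j=-1}^KJ_j\Phi_\infty(t-s_j),\qquad\text{so that}\qquad X'+X=\sum_jJ_j1_{t>s_j}.$$

**Lemma 6.** The parameters can be chosen with $t_0=-h/3$, $\epsilon>0$ and $0<\ell<1<J_{-1}<L<2$, so that the following hold.

1. $X$ meets the levels $u_1,\dots,u_K$ only at the times $t_1,\dots,t_K$, where $X(t_j)=u_j$ and $X'(t_j)\ne0$. Moreover $t_0<s_{-1}<t_1<s_0<\dots<t_K<s_{K-1}$.
2. On $[t_{K-1},t_K]$, $X$ has the unique minimum point $s_{K-2}$, and $\bar m:=X(s_{K-2})\in(u_N,\underline u)$.
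3. If $t_0$ is varied and $t_1,\dots,t_K$ are adjusted to keep $X(t_j)=u_j$, then $d\bar m/dt_0>0$.

*Proof.* Write $d_j=t_{j+1}-t_j$. First take $\epsilon=0$ and
$$\underline u=1-\rho,\qquad \overline u=1+\rho(1-\delta_1),\qquad L=1+\rho\,\frac{1+e^{-h}}{1-e^{-h}}.$$
Initially $X=L(1-e^{-t})$. It reaches $\underline u$ at a time $t_{N+1}$ that tends to $\infty$ as $\rho\to0$. It peaks at $X(s_{N+1})=1+\rho$ and then decays towards $1$. The next two choices concern only $(X(t_{N+1}+\cdot)-1)/\rho$, and do not depend on $\rho$.

Fix $\delta_1>0$ small. Then $X$ crosses $\overline u$ at times $t_{N+2}$ and $t_{N+3}$, just before and just after $s_{N+1}$. The forcing equals $\ell$ on $(s_{N+2},s_{N+3})$, and $X$ decreases to
$$\bar m=X(s_{N+3})=1+(\overline u-1)e^{-h}-(1-\ell)(1-e^{-d_{N+2}}). \tag{9}$$

Choose $(1-\ell)/\rho$ so that $\bar m=1-\rho(1+\delta_2)$, with $\delta_2>0$ small. Then $\bar m>X(t_{N+1}-2h/3)$, and $X$ crosses $\underline u$ at times $t_{N+4}$ and $t_{N+5}$, just before and just after $s_{N+3}$. The resulting pulse of forcing on $(s_{N+4},s_{N+5})$ is so short that $\underline u<X<1$ after $t_K$.

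Now choose $\rho$ small so that $\ell>0$, $L<2$ and $t_{N+1}=(2N+1)h/3$ with $N\ge2$ **even**. Put $t_j=(2j-1)h/3$ for $0\le j\le N$, and $u_j=X(t_j)$ for $1\le j\le N$. Then 1 and 2 hold.

The equations $X(t_j)=u_j$ are triangular in $t_1,\dots,t_K$, with diagonal derivatives $X'(t_j)\ne0$. So 1 and 2 persist for small $\epsilon>0$, with the same levels and slightly changed $t_1,\dots,t_K$.

To prove 3, put $f_j=\sum_{i\le j-2}J_i$. Integrating over $[t_j,t_{j+1}]$ for $j\ge1$ gives
$$u_{j+1}=f_j+(u_j-f_j)e^{-d_j}+J_{j-1}\big(1-e^{h-d_{j-1}-d_j}\big).$$
Differentiating in $t_0$ gives
$$X'(t_{j+1})\,d_j'=-J_{j-1}e^{h-d_{j-1}-d_j}\,d_{j-1}' .$$
For $1\le j\le N+2$, the numbers $J_{j-1}$ and $X'(t_{j+1})$ have the same sign, so the signs of $d_j'$ alternate. As $t_1$ does not depend on $t_0$, we have $d_0'=-1$. Since $N$ is even, $d_{N+2}'<0$. Formula (9), which remains valid for $\epsilon>0$, gives 3. ∎

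From now on $\bar t_j$ and $\bar s_j$ denote the times in Lemma 6. Fix $I=[1-\delta,1+\delta]\subset(\underline u,\overline u)$, and $T>\bar s_K+h$ such that $|X-1|<\delta$ on $[T-h,\infty)$.

### Step 2. Shooting

Let $\beta$ be large, let $0\le\theta\le e^{-\beta h}$, and let $b$ be near $\beta$. In the present time scale the characteristic equation is $(1+z/a)(1-z/b)=pe^{-zh}$. Consider the tails
$$x(t)=Ae^{\lambda_1t}+Be^{\lambda_2t}\quad(t\le0),\qquad x(-h)=\theta,\qquad y(0)=Y\in[0,2]. \tag{10}$$
Here $Y=A(1+\lambda_1/a)+B(1+\lambda_2/a)$. Solving for $A$ and $B$ gives
$$B\ge0\iff Y\le Y^*(b):=\theta(1+\lambda_1/a)e^{\lambda_1h}.$$
As $b=\beta\to\infty$, $\lambda_2$ has a positive limit, $\partial_b\lambda_2=O(b^{-2})$, and
$$\lambda_1=b+O(e^{-bh}),\qquad A=\frac Y{b+2}+O(e^{-bh}),\qquad B=O(e^{-bh}). \tag{11}$$
The error terms keep this order after one differentiation in $b$ or $Y$, with $\theta$ fixed.

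If $f=\sum_jJ_j1_{t>s_j}$ for $t>0$, then the continuation of (10) by (8) is
$$x(t)=\alpha e^{-at}+\sum_jJ_j\Phi_b(t-s_j)+\frac{Fe^{bt}}{b+2},\qquad F=Y-\sum_jJ_je^{-bs_j}, \tag{12}$$
where $\alpha=A+B-Y/(b+2)=O(e^{-bh})$. After the last switch, $y=1+Fe^{bt}$.

For $\theta>0$, let $\mathcal G$ be the class of functions $g:[0,\infty)\to[0,2]$ that are continuous apart from finitely many jumps, equal $pu$ on $[0,\theta]$, and satisfy $|g-1|\le\delta/2$ on $I$. At a jump, $g(u)$ stands for the closed interval between the one-sided limits. Convergence in $\mathcal G$ means Hausdorff convergence of these filled graphs.

A *wave* of $(g,b)$ is a function $x\ge0$ of the form (10) with $Y\le Y^*(b)$, which for $t\ge0$ solves (8) with a measurable $f(t)\in g(x(t-h))$ and has $0\le y\le2$. For a wave, $y(t)=\int_0^\infty be^{-bs}f(t+s)\,ds$. We use three facts.

**(W1)** If $g\in\mathcal G$ satisfies (M), every semi-wavefront is a translate of a wave. Indeed, by Lemma 1 it reaches $\theta$ at a first time. Take that time to be $-h$ and apply Lemma 2.

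**(W2)** If $g_k\to g$ and $b_k\to b$, then any sequence of waves of $(g_k,b_k)$ has a subsequence converging in $C^1_{\rm loc}$ to a wave of $(g,b)$. Indeed, $x_k$ and $y_k$ are equi-Lipschitz. A weak-$*$ limit of $f_k$ lies almost everywhere between $\liminf f_k$ and $\limsup f_k$, hence in the interval $g(x(t-h))$.

**(W3)** Let a solution of (8) satisfy $|x-1|<\delta$ on $[T-h,T]$, and suppose it first reaches $1\pm\delta$ at a time $T_1>T$. Then $\pm(y(T_1)-1)\ge\delta$, and $|f-1|\le\delta/2$ on $[T_1,T_1+h]$. So
$$\pm\big(y(T_1+h)-1\big)\ge\tfrac12\delta e^{bh}>1 .$$
In particular, a wave with $|x-1|<\delta$ on $[T-h,T]$ stays in $I$ afterwards.

### Step 3. A step nonlinearity with a unique wave

Put $u_{-1}=\theta$ and $u_0=e^{-\beta h/3}$. Define
$$G(u)=pu\quad(u\le\theta),\qquad G(u)=\sum_{j=-1}^{N+2}J_j1_{u>u_j}\quad(u>\theta).$$
So $G$ climbs to the value $L$ on $(u_N,\underline u)$, equals $1$ on $(\underline u,\overline u)$, and equals $\ell$ beyond $\overline u$.

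**Lemma 7.** For every large $\beta$ one can choose $\theta\in(0,e^{-\beta h})$ so that $(G,\beta)$ has exactly one wave $x_0$, and this wave has $Y=Y_0:=Y^*(\beta)$. It has the form (12) with $F=0$, and it meets the jump levels only at the times $t_j$, transversally. As $\beta\to\infty$, $t_j\to\bar t_j$ and $x_0\to X$ uniformly.

*Proof.* Consider the following system for $(Y,t_0,\dots,t_K)$:
$$F=0,\qquad \frac1b\ln\frac{x(t_0)}{u_0}=0,\qquad \alpha e^{-at_i}+\sum_jJ_j\Phi_b(t_i-s_j)=u_i\quad(1\le i\le K). \tag{13}$$
Here $x(t_0)$ is given by (10). Let $b=\beta\to\infty$. By (11) and Lemma 6(1), the system converges in $C^1$, uniformly in $\theta$, on a fixed neighbourhood of $(J_{-1},\bar t_0,\dots,\bar t_K)$. The limit system is
$$Y-J_{-1}=0,\qquad t_0+h/3=0,\qquad X(t_i)=u_i .$$
Its Jacobian is triangular and invertible. So for large $\beta$, (13) has exactly one solution in a smaller fixed neighbourhood. This solution is continuous in $\theta$ and tends to $(J_{-1},\bar t_0,\dots,\bar t_K)$.

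For $\theta=0$ we have $Y^*=0<Y$, and for $\theta=e^{-\beta h}$ we have $Y^*\sim\beta>Y$. Choose $\theta$ with $Y=Y^*$, and let $x_0$ be given by (10) and (12).

Then $x_0\to X$ uniformly, and $x_0'\to X'$ near each $\bar t_j$ with $j\ge1$. On $[0,t_{N+1}]$ we have $y\ge J_{-1}-o(1)>1$, so $x_0'>0$ on $(-\infty,t_{N+1}]$. Hence $x_0$ meets the jump levels only at the $t_j$, transversally, and is a wave.

For uniqueness, let $x$ be any wave of $(G,\beta)$. The estimates below are uniform over such waves as $\beta\to\infty$.

We first claim that $x'>0$ on $(-\infty,-h/2]$. This is clear if $A\ge0$. If $A<0$, then $Y\ge0$ gives $|A|\lambda_1\le(a+\lambda_2)B$, and the claim follows because $\lambda_1\to\infty$.

Since $x=O(1/\beta)$ for $t\le0$, we get $f\ge J_{-1}$ on $(0,h/2)$. Thus
$$J_{-1}-o(1)\le Y\le Y^*=J_{-1}+o(1).$$
By (11), $A>0$. So $x$ increases on $(-\infty,0]$ and crosses $u_0$ at a time $\bar t_0+o(1)$. Also $y>1$ on $[0,h/2]$, so $x>u_0$ there.

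We now use the method of steps. Suppose that on $(0,S)$, $f$ equals $X'+X$ outside $o(1)$-neighbourhoods of the $\bar s_j$. This holds for $S=h$. Then $y\to X'+X$ locally uniformly on $(0,S)$ away from the $\bar s_j$, and so $x\to X$ uniformly on $[0,S]$. By Lemma 6(1), the supposition then holds for $S+h$.

Hence $x\to X$ on $[0,T]$, and $x'=a(y-x)\to X'$ near each $\bar t_j$ with $j\geq1$. So $x$ has exactly one crossing near each $\bar t_j$ and, by (W3), no others. Boundedness of $y$ gives $F=0$. Thus $Y$ and the crossing times solve (13) in the fixed neighbourhood, and $x=x_0$. ∎

### Step 4. Dependence on the parameters

For $(b,Y)$ near $(\beta,Y_0)$, with $G$ fixed, define $x$ by (10) and (12), where the $t_j$ solve $x(t_j)=u_j$. The value $x(t)$ involves only those $s_j$ that precede $t$. So the implicit function theorem determines $t_0,t_1,\dots$ successively as $C^1$ functions of $(b,Y)$.

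Let $m$ be the minimum of $x$ on $[t_{K-1},t_K]$. For $x_0$ we have $y>1>x_0$ on $[s_{K-2},t_K]$, and $y'=b(y-\ell)>0$ on $[t_{K-1},s_{K-2})$. So $x_0$ has exactly one critical point $t_*$ in $[t_{K-1},t_K]$. It satisfies $t_*<s_{K-2}$ and $x_0''(t_*)=ay'(t_*)>0$. Hence $m$ is $C^1$. Put $m_0=x_0(t_*)$. By Lemma 6(2), $t_*\to\bar s_{K-2}$ as $\beta\to\infty$.

**Lemma 8.** For large $\beta$, at $(\beta,Y_0)$ we have
$$\partial_YF>0,\qquad \partial_Ym>0,\qquad \dot m>0,\qquad \dot Y^*>\dot Y,$$
where a dot denotes $d/db$ along the curve $F=0$.

*Proof.* Put $\zeta=\partial_Yx$. By (12), for $t\ge0$,
$$\zeta(t)=\partial_Y\alpha\,e^{-at}+\frac{e^{bt}}{b+2}+\frac b{b+2}\sum_{j\ge0,\ s_j<t}J_j\big(e^{b(t-s_j)}-e^{-a(t-s_j)}\big)\,\partial_Yt_j ,$$
and $\partial_Yt_j=-\zeta(t_j)/x_0'(t_j)$. By (11), $\partial_Yt_0=O(1/b)$. Induction gives $\partial_Yt_j=O(e^{bt_j}/b)$ for $j\ge1$.

As $s_j=t_j+h$ and $s_0>h/2$, it follows that $(b+2)e^{-bt}\zeta(t)=1+O(e^{-bh/2})$. So $\partial_Ym=\zeta(t_*)>0$. Likewise
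$$\partial_YF=1+b\sum_jJ_je^{-bs_j}\partial_Yt_j=1+o(1).$$

The curve $F=0$ is described by (13). Apply $b\,\partial_b$ to the three groups of left-hand sides, holding the unknowns, $\theta$ and $u_0$ fixed. At the solution, the results tend to $0$, $-h/3$ and $0$ respectively. For the second, use $\partial_b\ln x(t_0)=t_0+o(1)$. For the third, use $\partial_b\Phi_b=O(b^{-2})$. Since the Jacobians converge,
$$b\dot Y\to0,\qquad b\dot t_j\to\frac h3\,\frac{d\bar t_j}{dt_0},$$
with the derivatives taken as in Lemma 6(3). On the other hand $\dot Y^*\to hJ_{-1}>0$.

Finally, differentiate $m=x(t_*)$ and use $x'(t_*)=0$:
$$\dot m=O(b^{-2})+\sum_{j\ne K-2}J_j\Phi_b'(t_*-s_j)\,(\dot s_{K-2}-\dot s_j).$$
Comparing with $\bar m=\sum_jJ_j\Phi_\infty(\bar s_{K-2}-\bar s_j)$, we get $b\dot m\to\frac h3\,d\bar m/dt_0>0$. ∎

Fix such a $\beta$, and put $E=Y^*(b)-Y$. By Lemma 8 we may use $(b,m)$ as local coordinates. At the point $b=\beta-\gamma/\dot m$, $m=m_0-D$, the linear parts of $F$ and $E$ are
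$$C_1(\gamma-D)\quad\text{and}\quad C_2(D-\Omega\gamma),\qquad\text{with } C_1,C_2>0,\quad \Omega>1. \tag{14}$$
Indeed, $C_1=\partial_YF/\partial_Ym$ and $C_2=1/\partial_Ym$. The curve $F=0$ is tangent to $D=\gamma$, and along it we find $C_2(\Omega-1)=(\dot Y^*-\dot Y)/\dot m>0$.

### Step 5. Opening the gaps

Put $\varrho=1-1/(8\Omega)$, $D_i=\Lambda^i$ and
$$H(D)=2\varrho\sum_{i=1}^n\sqrt{D_i(D-D_i)_+},\qquad \gamma_i=\frac{D_i}{2\Omega},\qquad \gamma_i'=\frac{D_i}{16\Omega}.$$
For $D\ge0$ the $i$-th term of $H$ is at most $\varrho D$, with equality at $D=2D_i$. The terms of index less than $i$ add up to at most $2n\sqrt{D_iD/\Lambda}$.

Fix $\Lambda$ large. Then $\gamma_1'<\gamma_1<\dots<\gamma_n'<\gamma_n$, we have $H(D)\le(1-\frac1{10\Omega})D$ for $D\ge0$, and the following hold.

**(P1)** The function $\gamma_i-D+H(D)$ has signs $-,+,-$ at $D=D_i,\ 2D_i,\ 10D_i$. Also $D>\Omega\gamma_i$ on $[D_i,10D_i]$.

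**(P2)** There is no $D\ge\Omega\gamma_i'$ with $\gamma_i'-D+H(D)=0$.

Property (P1) follows by substitution. In (P2), a solution would satisfy $D\le10\Omega\gamma_i'<D_i$, so that $H(D)\le2nD_i/\sqrt\Lambda$. But $H(D)=D-\gamma_i'\ge(\Omega-1)D_i/(16\Omega)$, which is impossible for large $\Lambda$.

Define $k>0$ by $k\beta e^{-\beta(t_*+h)}\sqrt{8/x_0''(t_*)}=2\varrho C_1$. For $w$ near $m_0$ and small $\eta>0$, put
$$G_\eta=G-\eta k\sum_{i=1}^n\sqrt{D_i}\;1_{(u_N,\ w-\eta^2D_i)} .$$
This function lies in $\mathcal G$. It is nondecreasing on $[0,w]$ and nonincreasing on $[w,\infty)$.

*The reference solution.* Continue (10) by (8) for $G_\eta$, but ignore all crossings of the new levels $w-\eta^2D_i$ after the first ascent. The retained crossings are transversal. As in Step 4, this solution has a minimum $m$ near $t_*$, and $y=1+Fe^{bt}$ after the last switch. The quantities $F$ and $m$ are $C^1$ in $(b,Y,\eta,w)$ near $(\beta,Y_0,0,m_0)$. For $\eta=0$ they are those of Step 4 and do not depend on $w$.

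Since $\Omega\ne1$, the implicit function theorem gives a solution $(b_\eta,Y_\eta,w_\eta)\to(\beta,Y_0,m_0)$ of
$$F=0,\qquad E=0,\qquad m=w.$$
From now on $w=w_\eta$. Fix $\gamma$, and write
$$b=b(\gamma):=b_\eta-\eta^2\gamma/\dot m,\qquad m=w_\eta-\eta^2D .$$
By (14), as $\eta\to0$ and $Y\to Y_0$,
$$F=C_1\eta^2\big[\gamma-D+o(1+|D|)\big],\qquad E=C_2\eta^2\big[D-\Omega\gamma+o(1+|D|)\big]. \tag{15}$$

*The true solution.* Let $E\ge0$. After its first ascent, the reference solution lies below $w_\eta-\eta^2D_i$ on $[0,T]$ exactly on an interval $Z_i$ near $t_*$, possibly empty. Its second derivative there is $x_0''(t_*)+o(1)$, so
$$|Z_i|=(1+o(1))\,\eta\sqrt{8(D-D_i)_+/x_0''(t_*)} .$$
The true forcing is lower than the reference forcing by $\eta k\sum_i\sqrt{D_i}\,1_{Z_i+h}$.

The intervals $Z_i+h$ lie in $(t_K,T)$, because $t_*+h>s_{K-1}>t_K$. So the change affects neither the $Z_i$ nor the $t_j$. The true solution is $C^1$-close to $x_0$ on $[0,T]$ and has no further crossings there. It meets the jump levels at only finitely many times, so it is determined by $Y$ until $h$ after it leaves $I$.

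From time $T$ until then, we have $y=1+\tilde Fe^{bt}$, where
$$\tilde F=F+\eta k\sum_i\sqrt{D_i}\int_{Z_i}be^{-b(s+h)}\,ds=C_1\eta^2\big[\gamma-D+H(D)+o(1+|D|)\big]. \tag{16}$$
If $\tilde F\ne0$, the solution must reach $\partial I$ at a first time $T_1>T$. By (W3), $y(T_1+h)>2$ if $\tilde F>0$, and $y(T_1+h)<0$ if $\tilde F<0$.

We draw two conclusions for all small $\eta>0$.

**(N)** The pair $(G_\eta,b(\gamma_i'))$ has no wave.

Suppose there are waves along a sequence $\eta\to0$. By (W2) and the uniqueness in Lemma 7, their parameters $Y$ tend to $Y_0$. They satisfy $E\ge0$ and $\tilde F=0$. Since $H(D)=O(\sqrt{|D|})$, formula (16) shows that $D$ stays bounded. By (15) and (16), a limit point of $D$ contradicts (P2).

**(E)** For $b=b(\gamma_i)$ there are $Y^{(3)}<Y^{(2)}<Y^{(1)}<Y^*(b)$ at which $\tilde F$ has signs $-,+,-$. For all $Y\in[Y^{(3)},Y^{(1)}]$ we have $A,B>0$, and $|x-1|<\delta$ on $[T-h,T]$.

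This follows from (P1), (15) and (16), taking $D=10D_i,\ 2D_i,\ D_i$.

### Step 6. Smoothing

Fix such an $\eta$. Round off the jumps of $G_\eta$ and tilt its flat pieces slightly. This gives functions $g\in\mathcal G\cap C^\infty$, arbitrarily close to $G_\eta$, such that:

* $g$ satisfies (M) with $\kappa=1$;
* $g'>0$ on $[0,u_M)$ and $g'<0$ on $(u_M,\infty)$, for some $u_M\in(w_\eta,\underline u)$;
* $|g'|\le1/2$ on $I$.

We show that every such $g$ close enough to $G_\eta$ proves Theorem A.

*Non-existence.* By (N), (W2) and (W1), $g$ has no semi-wavefront at the speeds corresponding to $b(\gamma_1'),\dots,b(\gamma_n')$.

*Existence of two wavefronts.* Let $b=b(\gamma_i)$. For $Y\in[Y^{(3)},Y^{(1)}]$, continue (10) by (8) with the nonlinearity $g$. As $A,B>0$, we have $0<x\le\theta$ on $(-\infty,-h]$. So this function solves (8) on all of $\mathbb R$, and it depends continuously on $Y$.

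Suppose $g\to G_\eta$ and $Y$ converges. By the method of steps and dominated convergence, $(x,y)$ converges to the true solution for $G_\eta$. This uses the fact that the latter meets the jump levels only finitely often. The convergence is uniform on $[0,T]$, and on $[0,T_1+h]$ when $\tilde F\ne0$. So for $g$ close to $G_\eta$, (E) gives:

* $y$ becomes negative when $Y=Y^{(1)}$ or $Y=Y^{(3)}$;
* $y$ exceeds $2$ when $Y=Y^{(2)}$;
* $|x-1|<\delta$ on $[T-h,T]$ for all $Y\in[Y^{(3)},Y^{(1)}]$.

The set of $Y$ for which $y$ becomes negative is open, and so is the set for which $y$ exceeds $2$. They are disjoint, because $y'=b(y-f)$ and $0\le f\le2$. Hence each of the intervals $(Y^{(3)},Y^{(2)})$ and $(Y^{(2)},Y^{(1)})$ contains a value of $Y$ for which $0\le y\le2$ on $[0,\infty)$.

For such $Y$ the function $x$ is positive and bounded. By (W3) it stays in $I$ after time $T$. Therefore
$$\limsup_{t\to\infty}|x-1|\le\limsup_{t\to\infty}|f-1|\le\tfrac12\limsup_{t\to\infty}|x-1|,$$
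so $x(+\infty)=1$ and $x$ is a wavefront. Both wavefronts first reach $\theta$ at time $-h$, and they have different values of $y(0)$. So they are not translates of each other.

The speed increases with $b$, and $b(\gamma)$ decreases with $\gamma$. The values $\gamma_n>\gamma_n'>\dots>\gamma_1>\gamma_1'$ thus give the required speeds $c_1<c_1'<\dots<c_n<c_n'$. They exceed $c_\#$ because $\beta$ is large. ∎
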